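# MSO over Infinite Trees with Quantification over Sets of Branches: the Exact Border of Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk, Casares, Manthe and Parys proved, assuming a conjecture on finite-memory strategies, that MSO over $2^{\le\omega}$ with Borel set quantifiers is decidable and equivalent to an automaton model. We determine unconditionally for which ranges of the set quantifiers these conclusions hold. For a class of Borel sets closed under continuous preimages, each conclusion holds if and only if the class is a level of the Wagner hierarchy. For every other class, the theory is at least as hard as second-order arithmetic in the Cohen extension. We also show that universality is undecidable for their automata, and that quantification over Boolean combinations of $F_\sigma$ sets gives a theory computably isomorphic to true second-order arithmetic.

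## 1 Introduction

By Rabin's Tree Theorem [13], the monadic second-order (MSO) theory of the binary tree $2^*$ is decidable. Rabin observed that the theorem also covers quantification over $F_\sigma$ sets of branches. It does not cover arbitrary sets of branches, since the MSO theory of $2^{\le\omega}$ is undecidable [14, 8]. Shelah conjectured that Borel sets lie on the decidable side, both for $2^{\le\omega}$ and for the real line.

For the real line this was proved by Manthe [12]. For $2^{\le\omega}$, Bojańczyk, Casares, Manthe and Parys [2] introduced nondeterministic Muller automata on Borel trees and showed that their emptiness problem is decidable. Their main theorem derives two conclusions from a conjecture on finite-memory determinacy: Borel MSO is equivalent to these automata, and its theory is decidable. A recent preprint [17] announces that this theory is in fact undecidable.

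This leaves the question of how far Rabin's theorem does extend. A *pointclass* is, in this paper, a nonempty family $\Gamma$ of Borel subsets of $2^\omega$ that is closed under continuous preimages. The logic $\Gamma$-MSO is MSO over $2^{\le\omega}$, with the prefix and lexicographic orders, where set variables range over the sets $X$ with $X\cap2^\omega\in\Gamma$. We write ${\downarrow}L$ for the family of continuous preimages of $L$, and $\neg L$ for the complement of $L$.

**Definition 1.** A pointclass is *regular* if it equals ${\downarrow}L$, or ${\downarrow}L\cap{\downarrow}\neg L$, or ${\downarrow}L\cup{\downarrow}\neg L$, for some $\omega$-regular language $L\subseteq 2^\omega$.

Thus the regular pointclasses are the levels of the Wagner hierarchy [16]. We prove three results, all in ZFC. The first gives the exact range of validity of the main theorem of [2].

**Theorem 2.** *For a pointclass $\Gamma$, the following are equivalent:*

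1. *$\Gamma$ is regular;*
2. *every formula of $\Gamma$-MSO is equivalent to a nondeterministic Muller automaton on Borel trees;*
3. *the $\Gamma$-MSO theory of $2^{\le\omega}$ is decidable.*

*If these conditions hold, formulas and automata can be translated effectively in both directions. If they fail, the set of sentences of second-order arithmetic forced by Cohen forcing is many-one reducible to the theory.*

The second result shows that a single complementation of an automaton already causes undecidability.

**Theorem 3.** *Universality is undecidable for nondeterministic Muller automata on Borel trees.*

The third result concerns the other logic studied in [2], whose quantifiers range over the class $\mathrm{Bool}(F_\sigma)$ of Boolean combinations of $F_\sigma$ sets.

**Theorem 4.** *The $\mathrm{Bool}(F_\sigma)$-MSO theory of $2^{\le\omega}$ is computably isomorphic to true second-order arithmetic.*

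**The method.** MSO cannot compare the numbers of successors of two nodes. We compare them by repeatedly deleting the last successors of all nodes at once. One set of branches provides an invariant for this process. A second one certifies, through Baire category, that the process ends. Both sets can be taken in $\mathrm{Bool}(F_\sigma)$. A non-regular pointclass may be too small to contain them, but we show that it can always simulate them.

**Earlier work.** We claim no priority for undecidability in the case of all Borel sets, which is the subject of [17]. We could not consult the text of that preprint, and nothing below depends on it. The positive half of Theorem 2 is a routine extension of Rabin's treatment of $F_\sigma$ sets. The substance of the theorem is that there are no other decidable cases.

Related undecidability results are known for MSO with the unbounding quantifier [3] and with index quantifiers [11]. Interpreting a Cohen extension in a monadic theory is an idea of Gurevich and Shelah [9], who used non-Borel parameters. The use of weights and boundedness in Section 6.1 follows asymptotic MSO [1]. The alternation in the proof of Lemma 11 is borrowed from Eve's strategy in [2, Section 5.3.2].

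## 2 Pointclasses and automata

Elements of $2^*$ are *nodes* and elements of $2^\omega$ are *branches*. We write $\preceq$ for the prefix order. *Rabin's logic* has variables for nodes, branches and sets of nodes. It is decidable and effectively equivalent to Muller tree automata [13]. We freely use the Baire property and the perfect set property of Borel sets [10].

A branch *recurs in* a set of nodes $Y$ if it has infinitely many prefixes in $Y$. The $G_\delta$ sets are exactly the sets of branches described in this way. A *parity code* is a labelling $\pi\colon2^*\to\{0,\dots,N\}$. It describes the set $W_\pi$ of branches on which the largest value seen infinitely often is even. The sets $W_\pi$, the members of $\mathrm{Bool}(F_\sigma)$, and the continuous preimages of $\omega$-regular languages are the same. For a fixed $\omega$-regular $L$, one bound $N$ serves all of ${\downarrow}L$: run a deterministic parity automaton for $L$ on the output of the continuous map.

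For a nonempty perfect set $K\subseteq 2^\omega$, let $\mathrm{pref}(K)$ be its set of prefixes. A subset $Y$ of a set of nodes $S$ is *dense in* $S$ if every element of $S$ has an extension in $Y$.

**Lemma 5.** *A set $W$ is comeager in $K$ if and only if there is a set $Y$, dense in $\mathrm{pref}(K)$, such that every branch recurring in $Y$ belongs to $W$.*

*Proof.* The branches recurring in a dense $Y$ form a dense $G_\delta$ subset of $K$. Conversely, let $W$ contain the intersection of dense open subsets $O_0\supseteq O_1\supseteq\cdots$ of $K$. Let $Y_n$ consist of the minimal $w\in\mathrm{pref}(K)$ such that $|w|\ge n$ and all branches of $K$ through $w$ lie in $O_n$. The union of the antichains $Y_n$ is dense, and a branch recurring in it meets infinitely many of them. ∎

**Automata.** A *Borel tree* is a Borel labelling of $2^{\le\omega}$ by a finite alphabet. An automaton of [2] guesses a run on the nodes, like an ordinary tree automaton. The run is accepting if, for every branch, the label of the branch and the set of states seen infinitely often form an allowed pair. In [2] the run also puts a state on each branch. That state can be chosen as a fixed function of the pair, so we omit it.

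A formula with free variables $X_1,\dots,X_n$ is *equivalent* to an automaton over the alphabet $2^n$ if the two agree on all valuations allowed in $\Gamma$-MSO. Every automaton is equivalent to a formula, since acceptance only quantifies over sets of nodes and single branches.

**Lemma 6.** *Automata effectively recognise finite disjunctions of properties of the following form. There exist sets of nodes $\bar Z$ such that:*

- *the node labels and $\bar Z$ satisfy a given formula of Rabin's logic; and*
- *along each branch with label $a$, the sequence of directions, node labels and memberships in $\bar Z$ lies in a given $\omega$-regular language $L_a$.*

*Proof.* Guess the disjunct and $\bar Z$. Run a Muller tree automaton for the formula, in parallel with deterministic word automata for all the languages $L_a$. ∎

**The Wadge hierarchy.** Write $A\le B$ if $A$ is a continuous preimage of $B$, and call $A$ *non-self-dual* if $A\not\le\neg A$. Spaces homeomorphic to $2^\omega$ are identified with it. The *sum* of $A,B\subseteq2^\omega$ is the following subset of the space $2^\omega\cup2^*\{+,-\}2^\omega$:
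$$A+B\;=\;B\;\cup\;\{u{+}x\mid u\in2^*,\ x\in A\}\;\cup\;\{u{-}x\mid u\in2^*,\ x\notin A\}.$$
We use three classical facts. The first two are due to Wadge and Martin [15, 4]. The third is the ordinal form of Wagner's classification [16, 5].

- **(W1)** Borel subsets of $2^\omega$ have ranks $d(A)$, which form an initial segment of the nonzero ordinals, with $d(\emptyset)=1$. If $A\le B$ then $d(A)\le d(B)$, and if $d(A)<d(B)$ then $A\le B$. The sets of one rank form exactly three degrees: those of a non-self-dual set $L$, of $\neg L$, and of their join $0L\cup1(\neg L)$.
- **(W2)** If $A,B$ are non-self-dual and of finite Borel rank, then $A+B$ is non-self-dual and $d(A+B)=d(A)+d(B)$.
- **(W3)** A degree contains an $\omega$-regular language if and only if its rank has the form $\omega_1^kn_k+\dots+\omega_1n_1+n_0$ with $k,n_0,\dots,n_k$ finite.

**Example 7.** The open sets, the $\mathbf\Delta^0_2$ sets, the $F_\sigma$ sets, and the $n$-fold differences of $F_\sigma$ sets for a fixed $n$ form regular pointclasses. The Boolean combinations of open sets are the sets of finite Wadge rank, so they form a non-regular pointclass. Every pointclass containing $\mathrm{Bool}(F_\sigma)$ is non-regular as well. By Theorem 2, decidability is therefore not monotone in $\Gamma$.

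## 3 Regular pointclasses

**Lemma 8.** *For every regular pointclass $\Gamma$ there are a number $N$ and a formula $\psi$ of Rabin's logic such that $\Gamma=\{W_\pi\mid \pi\colon 2^*\to\{0,\dots,N\},\ \psi(\pi)\}$.*

*Proof.* It suffices to express $W_\pi\le L$ for a fixed $\omega$-regular $L$. Consider the Wadge game. Adam produces a branch $x$ bit by bit, and after each bit Eve writes a bit or passes. She wins if she writes an infinite word $y$ such that $x\in W_\pi\Leftrightarrow y\in L$. She has a winning strategy exactly when $W_\pi\le L$.

Let a position record the current node, the state of a deterministic automaton for $L$, whose turn it is, and whether Eve has just passed. The winning condition is then a Muller condition that depends only on $N$ and $L$. By [7], the winner needs an amount of memory that also depends only on $N$ and $L$. Such a strategy is a labelling of the nodes by a fixed finite alphabet, and Rabin's logic can say that it is winning. ∎

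**Proposition 9.** *If $\Gamma$ is regular, then $\Gamma$-MSO is decidable and its formulas translate effectively into automata.*

*Proof.* Replace each set variable by a set of nodes and a parity code satisfying $\psi$. This gives a formula of Rabin's logic, which proves decidability. An equivalent automaton guesses codes for the free variables, checks the translated formula, and checks on each branch that the codes agree with the label. It exists by Lemma 6. ∎

## 4 Certificates for equal heights

This section contains the construction behind all the lower bounds.

### 4.1 Fan trees and certificates

The *successors* of an element of a set $T\subseteq 2^*$ are its minimal proper extensions in $T$. A *fan tree* is a set $T\subseteq2^*$ with a least element, in which every element has a finite, even, nonzero number of successors. We list the successors of $w$ lexicographically as
$$w[0,\mathsf{blue}],\ w[0,\mathsf{red}],\ \dots,\ w[h(w),\mathsf{blue}],\ w[h(w),\mathsf{red}],$$
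and call $h(w)$ the *height* of $w$. The step from $w$ to $w[i,c]$ has *level* $i$, *colevel* $h(w)-i$ and *colour* $c$. We write $w'$ for $w[0,\mathsf{blue}]$.

A *pruning* $S$ of $T$ is obtained by choosing a root in $T$ and, at each node $w$ that is reached, keeping the successors of level at most $f_S(w)$. Here the *threshold* $f_S(w)$ is any number in $\{0,\dots,h(w)\}$. The branches recurring in $S$ form a perfect set $[S]$. We use the following terminology.

- A *top step* of $S$ is a step of level $f_S(w)$ from a node $w\in S$.
- A *cone* of $S$ consists of the nodes of $S$ that extend a given node of $S$. It is again a pruning.
- For $w\in S$, the pruning $S^-_w$ has root $w$ and threshold $\max(0,f_S-1)$.
- $S$ is *even* if $h-f_S$ is even at all its nodes, and *odd* if $h-f_S$ is odd at all its nodes.

Fix a finite alphabet $\Lambda$, a relation $H\subseteq\Lambda^2$ and a labelling of $T$ by $\Lambda$. The *column* of $w$ is the word $t_w(0)\cdots t_w(h(w))$, where $t_w(i)$ is the label of $w[i,\mathsf{blue}]$. The node $w$ *matches* if $h(w)=h(w')$ and $(t_w(i),t_{w'}(i))\in H$ for all $i\le h(w)$.

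**Definition 10.** A *certificate* for $T$ consists of a Borel set $W$ and a family $\mathcal G$ of prunings, closed under taking cones, such that:

- **(C1)** $W$ is comeager in $[S]$ for every even pruning $S$, and meager in $[S]$ for every odd pruning $S$.
- **(C2)** $T\in\mathcal G$.
- **(C3)** Every $S\in\mathcal G$ has a node $w$ such that $S^-_w\in\mathcal G$ and, for all $u\in S^-_w$,
$$f_S(u)=0\Leftrightarrow f_S(w)=0\qquad\text{and}\qquad\big(t_u(f_S(u)),\,t_{u'}(f_S(u'))\big)\in H.\tag{$*$}$$

The family $\mathcal G$ will be described by a second Borel set $R$. A branch in $[S]$ is *bad for $S$* if it takes infinitely many red top steps of $S$ and does not belong to $R$. Let $\mathcal G_0(R)$ be the family of prunings with no bad branch, and $\mathcal G_1(R)$ the family of prunings with at most countably many. Both families are closed under taking cones.

### 4.2 Constructing certificates

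**Lemma 11.** *If $h$ is constant and all nodes of $T$ match, then there are $W,R\in\mathrm{Bool}(F_\sigma)$ such that $(W,\mathcal G_0(R))$ and $(W,\mathcal G_1(R))$ are both certificates.*

*Proof.* Let $W$ consist of the branches in $[T]$ on which the least colevel seen infinitely often is even. Let $R$ consist of those on which the largest level seen infinitely often is seen infinitely often in red. There are finitely many levels, so both sets are in $\mathrm{Bool}(F_\sigma)$.

For (C1), let $S$ be an even or odd pruning, and let $\mu(v)$ be the minimum of $h-f_S$ on the cone of $S$ at $v$. The function $\mu$ is bounded and does not decrease along paths. Hence every cone contains a cone on which $\mu$ has a constant value $j$. No step in this smaller cone has colevel below $j$, and comeager many of its branches take infinitely many steps of colevel $j$. Since $j$ has the parity of $S$, condition (C1) follows.

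A pruning with constant threshold has no bad branch. This gives (C2). For (C3) we use the following claim.

**Claim.** *If $S\in\mathcal G_1(R)$, then $f_S$ is constant on $S^-_w$ for some $w\in S$.*

*Proof of the claim.* Suppose not. For $w\in S$, let $m(w)$ be the maximum of $f_S$ on $S^-_w$. Then $m(w)\ge1$, and all steps inside $S^-_w$ have level below $m(w)$. For each $w\in S$ we can fix two moves, both ending in $S$.

- The *high move* goes inside $S^-_w$ to a node with $f_S=m(w)$ and takes the blue top step of $S$ there.
- The *low move* goes inside $S^-_w$ to a node with $f_S<m(w)$ and takes the red top step of $S$ there.

We build a branch in rounds, starting at the root of $S$. A round that starts at $w$ has *value* $m(w)$. It makes the high move if an even number of earlier rounds had the same value, and the low move otherwise. It then takes one more step, of level $0$ and of a freely chosen colour.

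Let $M\ge1$ be the largest value of infinitely many rounds. From some point on, all steps have level at most $M$, and the steps of level $M$ are exactly the last steps of high moves in rounds of value $M$. There are infinitely many such steps and they are all blue, so the branch is not in $R$. There are also infinitely many low moves, so the branch is bad for $S$. Different choices of the free colours give different branches. Hence $S$ has uncountably many bad branches, a contradiction. ◁

Let $S$ belong to either family, and take $w$ from the claim. The pruning $S^-_w$ has constant threshold, so it belongs to both families. If $u\in S^-_w$ then $u'\in S^-_w$, and therefore $f_S(u)=f_S(u')=f_S(w)$. Since $u$ matches, $(*)$ holds. ∎

### 4.3 Soundness of certificates

The next lemma assumes neither that the heights are bounded nor that $\mathcal G$ is definable.

**Lemma 12.** *If $T$ has a certificate, then there is a node $v$ such that $v,v',v'',\dots$ all match.*

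*Proof.* Let $T_{w,k}$ be the pruning with root $w$ and threshold $h-k$, if it exists. Call $(w,k)$ a *stage* if $T_{w,k}$ exists, belongs to $\mathcal G$, and satisfies
$$\big(t_u(h(u)-j),\ t_{u'}(h(u')-j)\big)\in H\qquad\text{for all }u\in T_{w,k}\text{ and }j<k.$$
By (C2), the root of $T$ together with $k=0$ is a stage. If $(w,k)$ is a stage, then so is $(v,k)$ for every $v\in T_{w,k}$.

Given a stage $(w,k)$, apply (C3) to $S=T_{w,k}$, obtaining a node $v$. If $f_S(v)=0$, then $h=k$ throughout $S^-_v$. In this case all nodes of $S^-_v$ match, by $(*)$ and the definition of a stage, and we are done. Otherwise $S^-_v=T_{v,k+1}$, and $(v,k+1)$ is a stage. We assume that the second case occurs for every stage, and derive a contradiction with (C1).

Say that a stage $(v,l)$ *follows* a stage $(w,k)$ if $l\ge k$ and $v\in T_{w,k}\setminus\{w\}$. In that case $T_{v,l}\subseteq T_{w,k}$, so the relation is transitive. By our assumption, $(w,k)$ is followed by stages with any prescribed $l\ge k$.

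Let $Z$ be the space of infinite sequences of stages in which each stage follows the previous one. It is a nonempty Polish space. The nodes in such a sequence converge to a branch, which depends continuously on the sequence. The preimage of $W$ in $Z$ therefore has the Baire property. Hence there are a finite sequence $s^*$, a set $W^*\in\{W,\neg W\}$, and dense open sets $O_0\supseteq O_1\supseteq\cdots$ in $Z$, such that every sequence in $\bigcap_nO_n$ that extends $s^*$ converges to a branch in $W^*$.

**Claim.** *For each $e\in\{0,1\}$ there is a pruning $S$ with $h-f_S\equiv e\pmod 2$ such that $W^*$ is comeager in $[S]$.*

*Proof of the claim.* We build $S$ in steps. Before step $n$, the unfinished nodes form a finite antichain $F_n$. Each $v\in F_n$ carries a finite sequence $s_v$ that extends $s^*$ and ends in a stage $(v,k)$ with $k\equiv e$. A suitable extension of $s^*$ provides the single node of $F_0$.

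In step $n$, consider $v\in F_n$, with last stage $(v,k)$. Properly extend $s_v$ to a finite sequence all of whose continuations lie in $O_n$, and whose last stage $(\hat v,l)$ has $l\equiv e$. Set $f_S(u)=h(u)-k$ for all $u\in T$ with $v\preceq u\prec\hat v$. Since $\hat v\in T_{v,k}$, this keeps the path from $v$ to $\hat v$.

Put $\hat v$ into $F_{n+1}$ with the extended sequence, and *mark* it. Every kept successor $y$ that leaves the path lies in $T_{v,k}$. Put it into $F_{n+1}$ with the sequence $s_v$ followed by $(y,k)$.

In the limit we obtain a pruning $S$ of the required parity, in which the marked nodes are dense. A branch in $[S]$ meets each $F_n$ once, and the attached sequences grow to some $z\in Z$ converging to that branch. If the branch passes through infinitely many marked nodes, then $z$ lies in every $O_n$, so the branch is in $W^*$. ◁

Thus $W^*$ is comeager both in an even pruning and in an odd one. This contradicts (C1). ∎

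## 5 Universality of automata over Borel trees

*Proof of Theorem 3.* We reduce from the following undecidable problem [6]. The input is a finite set of tiles, a horizontal and a vertical adjacency relation, and four sets of tiles allowed on the four borders. The question is whether some nonempty rectangle can be tiled.

Let $\Lambda$ consist of the tiles and a separator $\S$. Let $H$ consist of the horizontal relation, the pairs $(a,\S)$ with $a$ allowed on the right border, and the pairs $(\S,a)$ with $a$ allowed on the left border. Call a word *legal* if it belongs to $\S^+$, or if it is a column of tiles that obeys the vertical, top and bottom constraints.

We consider Borel trees whose node labels describe a set $T$ with a labelling by $\Lambda$, and whose branch labels describe two sets $W$ and $R$. Such an input is *valid* if:

- **(C0)** $T$ is a fan tree, all its columns are legal, and for every $w\in T$, infinitely many of the nodes $w,w',w'',\dots$ have their column in $\S^+$; and
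- $(W,\mathcal G_0(R))$ is a certificate for $T$.

Suppose that some rectangle can be tiled. Repeat its columns periodically, with a separator column between the copies. Take a fan tree of the corresponding constant height, and give the $j$-th column to all nodes at depth $j$. All nodes match, so Lemma 11 yields a valid input.

Conversely, from a valid input Lemma 12 yields an infinite sequence of legal columns of equal length, in which consecutive columns are related letterwise by $H$. The part between two consecutive separator columns is a tiled rectangle. It is nonempty because $(\S,\S)\notin H$.

It remains to construct an automaton that accepts exactly the invalid inputs. We put each kind of failure into the form required by Lemma 6. The failure of (C0) is expressible in Rabin's logic, and in the other cases we may assume (C0). Definable sets of nodes, such as the targets of red top steps of a pruning, can be guessed and verified.

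*Failure of (C1).* Cones of a pruning have its parity. By the Baire property, (C1) therefore fails exactly when $\neg W$ is comeager in some even pruning or $W$ is comeager in some odd one. Guess the pruning and the set $Y$ from Lemma 5.

*Failure of (C2).* Guess the set of prefixes of a branch that is bad for $T$.

*Failure of (C3).* Guess $S$, and check on every branch that it is not bad for $S$. Let $P$ be the definable set of those $w\in S$ for which $(*)$ holds at all $u\in S^-_w$. We must check that $S^-_w$ has a bad branch for every $w\in P$.

To do so, guess a set $Y$ with $P\subseteq Y\subseteq S$ and, for each $y\in Y$, one chosen successor in $Y\cap S^-_y$. Consider the branches that eventually follow the chosen successors. Check that each of them lies outside $R$ and takes infinitely many red steps of level $\max(0,f_S-1)$. This clearly suffices.

Conversely, suppose that the bad branches exist. Process the nodes $w\in P$ by increasing length. Whenever $w$ is not yet on a chosen path, choose the path from $w$ along a bad branch of $S^-_w$. These paths are disjoint, because an earlier path through an extension of $w$ would contain $w$. Their union is a suitable $Y$.

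The resulting automaton is universal if and only if no rectangle can be tiled. ∎

The witnesses from Lemma 11 lie in $\mathrm{Bool}(F_\sigma)$, so the same reduction gives the following.

**Corollary 13.** *Let $\Gamma\supseteq\mathrm{Bool}(F_\sigma)$ be a pointclass. Truth in $\Gamma$-MSO is undecidable for sentences $\exists W\exists R\,\varphi$ in which $\varphi$ quantifies only over nodes, branches and sets of nodes.*

## 6 Non-regular pointclasses

### 6.1 Simulating larger classes

Let $\mathcal C$ be a family of Borel sets. *Category logic over $\mathcal C$* extends Rabin's logic with quantifiers over sets $W\in\mathcal C$. Such a variable may occur only in the atomic formula "$W$ is comeager in $K$", where $K$ is a nonempty perfect set given by $\mathrm{pref}(K)$.

**Proposition 14.** *For every non-regular pointclass $\Gamma$ there is a family $\mathcal C\supseteq\mathrm{Bool}(F_\sigma)$ of Borel sets such that category logic over $\mathcal C$ can be effectively interpreted in $\Gamma$-MSO.*

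*Proof.* If $\Gamma\supseteq\mathrm{Bool}(F_\sigma)$, take $\mathcal C=\Gamma$ and use Lemma 5. Otherwise $\Gamma$ omits some $\omega$-regular language. Let $\alpha<\omega_1^\omega$ be the least rank of a set outside $\Gamma$. By (W1), $\Gamma$ contains all sets of rank below $\alpha$, no set of rank above $\alpha$, and not the join of rank $\alpha$.

If all coefficients of $\alpha$ in base $\omega_1$ were finite, then $\Gamma$ would be regular, by (W1) and (W3). Hence
$$\alpha=\beta+\omega_1^k(\lambda+m)+\delta,$$
where $k,m$ are finite, $\lambda$ is a countable limit ordinal, and $\delta<\omega_1^k$. Choose $2\le\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$, and put
$$\gamma_n=\beta+\omega_1^k\lambda_n,\qquad\gamma=\beta+\omega_1^k\lambda,\qquad\rho=\omega_1^k(m+1).$$
Then $\gamma=\sup_n\gamma_n$, and
$$\gamma_n+1+\rho\;<\;\alpha\;<\;\gamma+\rho\qquad\text{for all }n.\tag{1}$$
Fix non-self-dual sets $B_n$ of rank $\gamma_n$ and $D$ of rank $\rho$. Let $E=\emptyset+D$. It has rank $1+\rho$, so ${\downarrow}E$ is regular by (W3). All the $B_n$ reduce to one $\omega$-regular language, so they have parity codes with a common bound $N$.

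We work in the space $2^\omega\cup2^*\#2^\omega$. It is identified with $2^\omega$ by writing $0,1,\#$ as $00,01,1$ up to and including the symbol $\#$, and copying the rest. The part before $\#$ is a definable copy of the binary tree. We interpret the quantifiers of Rabin's logic in this copy.

A *parameter* is a family $(A_w)_{w\in2^*}$ of sets that have parity codes bounded by $N$. It is stored as a single labelling, with the code of $A_w$ placed at $w\#$. The *weight* of $w$ is the least $n$ with $A_w\le B_n$, or $\infty$ if there is none. The parameter *represents* the Borel set of branches that recur in the nodes of weight at most $n$ for some $n\in\mathbb N$. Let $\mathcal C$ be the family of represented sets.

Every $\mathbf\Sigma^0_3$ set belongs to $\mathcal C$. Indeed, such a set consists of the branches that recur in at least one of some sets $Z_0,Z_1,\dots$. It is represented by taking $A_w=B_n$, where $n=\min(\{j\mid w\in Z_j\}\cup\{|w|\})$. In particular $\mathcal C\supseteq\mathrm{Bool}(F_\sigma)$.

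It remains to express comeagerness of the represented set. For $Y\subseteq2^*$ and $C\subseteq2^\omega$, let
$$Y\star C\;=\;C\cup\bigcup_{w\in Y}w\#A_w.$$
Call $Y$ *light* if $Y\star C\in\Gamma$ for all $C\le E$. This is expressible in $\Gamma$-MSO. Lemma 8 lets us quantify over $C$, and one set quantifier says that some member of $\Gamma$ equals $Y\star C$. Below, "bounded" means bounded by a natural number.

**Claim A.** *If the weights on $Y$ are bounded, then $Y$ is light.*

*Proof of the claim.* Let $n$ be a bound and let $C\le E$. We reduce $Y\star C$ to $B_n+E$. Follow a reduction of $C$ to $E$ until $\#$ is read, say after the node $w$. Then output $+$, and continue with a reduction to $B_n$ of $A_w$ if $w\in Y$, or of $\emptyset$ otherwise. By (W2) and (1), the rank of $B_n+E$ is below $\alpha$. ◁

**Claim B.** *Let $K$ be a nonempty perfect set. Suppose that for every $v\in\mathrm{pref}(K)$, the elements of $Y$ extending $v$ have unbounded weights. Then $Y$ is not light.*

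*Proof of the claim.* Let $B=\bigcup_n0^n1B_n$. Its rank is at least $\gamma$, so some non-self-dual set $B'$ of rank $\gamma$ reduces to it. Then $B'+D\le B+D$, and so $B+D\notin\Gamma$ by (W2) and (1). It suffices to reduce $B+D$ to $Y\star C$ for some $C\le E$.

In the space of the sum, consider the closed set $F=2^\omega\cup2^*\{+,-\}0^\omega$. On $F$, the sets $B+D$ and $E$ agree. The complement of $F$ is partitioned into cylinders with prefixes $s=u{\pm}0^n1$. On such a cylinder, $B+D$ is a copy of $B_n$ or of $\neg B_n$.

Since $K$ is perfect, there is a map $e$ from the finite prefixes of this space to $\mathrm{pref}(K)$ that preserves proper extension and incomparability. It induces a topological embedding into $K$, also written $e$. Take a continuous retraction $r$ of $2^\omega$ onto the closed set $e(F)$, and put
$$C=\{x\mid e^{-1}(r(x))\in E\}.$$
Then $C\le E$.

For each $s=u{\pm}0^n1$, choose $w_s\in Y$ that extends $e(s)$ and has weight greater than $n+1$. By (W1), $A_{w_s}$ has rank at least $\gamma_{n+1}$, so both $B_n$ and $\neg B_n$ reduce to it. Let $\theta_s$ be the reduction appropriate to the sign in $s$. Consider the map
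$$x\mapsto e(x)\quad\text{for }x\in F,\qquad\qquad sy\mapsto w_s\#\theta_s(y).$$
It is continuous on each cylinder. It is also continuous at points of $F$: if $t$ is a prefix of such a point, then all points extending $t$ are mapped to extensions of $e(t)$. By construction, it reduces $B+D$ to $Y\star C$. ◁

Let $W$ be the represented set and let $K$ be nonempty and perfect. For $v\in\mathrm{pref}(K)$, let $K_v$ be the set of branches of $K$ through $v$. We show that $W$ is nonmeager in $K$ if and only if some light set is dense in $\mathrm{pref}(K_v)$ for some $v$.

If $W$ is nonmeager in $K$, then for some $n$ and $v$ the nodes of $\mathrm{pref}(K_v)$ of weight at most $n$ are dense in $\mathrm{pref}(K_v)$. They form a light set by Claim A.

Conversely, let $Y$ be light and dense in $\mathrm{pref}(K_v)$. By Claim B there is $u\in\mathrm{pref}(K_v)$ above which the weights on $Y$ are bounded, and we may assume $u\succeq v$. Comeager many branches of $K_u$ recur in $Y$, and they all belong to $W$.

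Finally, $W$ is comeager in $K$ if and only if it is nonmeager in every $K_v$. ∎

### 6.2 Interpreting arithmetic

Fix a family $\mathcal C\supseteq\mathrm{Bool}(F_\sigma)$ of Borel sets. We use certificates over a one-letter alphabet with $H$ the full relation, so that matching means $h(w)=h(w')$.

**Lemma 15.** *Category logic over $\mathcal C$ has a formula $\mathrm{Test}(T)$ that is true for fan trees of constant height, and false for fan trees in which $h(w)\ne h(w')$ for all $w$.*

*Proof.* The formula says that $(W,\mathcal G_1(R))$ is a certificate for some $W,R\in\mathcal C$. Lemmas 11 and 12 give the two properties, so we only check expressibility.

Prunings, their parities, top steps, the operation $S^-_w$ and condition $(*)$ are definable in Rabin's logic. The set $W$ is meager in all odd prunings if and only if it is comeager in none of them. Finally, by the perfect set property, $S\in\mathcal G_1(R)$ if and only if $R$ is comeager in every nonempty perfect $K\subseteq[S]$ all of whose branches take infinitely many red top steps of $S$. ∎

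Identify $\mathbb N^*$ with a definable subset of $2^*$ by writing $i$ as $0^i1$. For $X\subseteq\mathbb N^*$, let $X_w=\{i\mid wi\in X\}$. Suppose that all the sets $X_w$ and $Y_w$ are finite and nonempty. Call a node $v$ *balanced* if the sets $X_w$ and $Y_w$, for $w\succeq v$, all have one and the same size.

**Lemma 16.** *The statement "every extension of $u$ has a balanced extension" is expressible using Rabin's logic and $\mathrm{Test}$.*

*Proof.* An *$(X,Y)$-tree* is a fan tree $T\subseteq\mathbb N^*$ with the following property. For each $w\in T$ there is $I\in\{X_w,Y_w\}$ such that the successors of $w$ consist of exactly one extension of each of the nodes $wi0$ and $wi1$, for $i\in I$. This notion is definable, and $h(w)=|I|-1$.

Our formula says that every $v\succeq u$ has an extension above which all $(X,Y)$-trees satisfy $\mathrm{Test}$. Above a balanced node, all these trees have constant height, which gives one implication.

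Suppose now that some $v\succeq u$ has no balanced extension. Then for every $n$, every extension of $v$ has a further extension $w$ with $|X_w|\ne n$ or $|Y_w|\ne n$. So above any extension of $v$ we can build an $(X,Y)$-tree in which every node differs in height from its parent. This tree fails $\mathrm{Test}$. ∎

**Proposition 17.** *From a sentence $\sigma$ of second-order arithmetic one can compute a sentence, built from Rabin's logic and $\mathrm{Test}$, that is true if and only if Cohen forcing forces $\sigma$.*

*Proof.* We may assume that all atomic formulas have the form $a+b=c$ or $a\in X$. Indeed, divisibility is definable from addition with a set quantifier. Squaring is then definable because $\mathrm{lcm}(n,n+1)=n^2+n$, and multiplication follows.

View $\mathbb N^*$ as Cohen forcing, with generic branch $g$. A set of nodes is *nowhere dense* if every node has an extension whose cone avoids the set. We use two kinds of names.

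- A *number name* is a function $a\colon\mathbb N^*\to\mathbb N$ such that every node has an extension on whose cone $a$ is constant. It denotes its eventual value along $g$. It is stored as the set $\{w\,a(w)\mid w\in\mathbb N^*\}$. Being a number name is definable, by Lemma 16 with $X_w=Y_w=[0,a(w)]$.
- A *set name* is any $X\subseteq\mathbb N^*$. It denotes the set of those $n$ that belong to $X_w$ for almost all prefixes $w$ of $g$.

Every Cohen name $\dot r$ for a subset of $\mathbb N$ is forced to equal the set name given by $X_w=\{n\mid w\Vdash n\in\dot r\}$. Every Cohen name for a number is forced to equal a number name: let $a(w)$ be the value decided by $w$, or $0$ if there is none.

The forcing relation is definable for atomic formulas. First, $u\Vdash a\in X$ if and only if $\{w\succeq u\mid a(w)\notin X_w\}$ is nowhere dense. Second, $u\Vdash a+b=c$ if and only if $\{w\succeq u\mid a(w)>c(w)\}$ is nowhere dense and the statement of Lemma 16 holds for
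$$X_w=[0,b(w)],\qquad Y_w=[a(w),\max(a(w),c(w))].$$
To verify the second equivalence, pass to cones on which $a$, $b$ and $c$ are all constant.

The usual recursive clauses for negation, conjunction and universal quantification only quantify over nodes and names. They yield a formula for $u\Vdash\sigma$, which we evaluate at the root. ∎

We can now assemble the dichotomy.

*Proof of Theorem 2.* For regular $\Gamma$, use Proposition 9 and the translation from automata to formulas noted in Section 2.

Let $\Gamma$ be non-regular. Propositions 14 and 17 give the required reduction. Forcing does not change first-order arithmetic, so condition 3 fails.

Suppose that condition 2 held. Then the translation of the single formula $\mathrm{Test}$ would be equivalent to an automaton. On sets that contain no branches, this automaton acts as an ordinary Muller tree automaton, so the formula could be replaced by one of Rabin's logic. Proposition 17 would then reduce arithmetic to Rabin's decidable theory, a contradiction. ∎

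### 6.3 Boolean combinations of $F_\sigma$ sets

For $\Gamma=\mathcal C=\mathrm{Bool}(F_\sigma)$ we can remove the Cohen extension. The reason is that each member of this class uses only finitely many priorities. Call a number name *bounded* if it takes finitely many values in total on the cones where it is constant.

**Lemma 18.** *Boundedness of number names is definable in $\mathrm{Bool}(F_\sigma)$-MSO.*

*Proof.* An *$a$-tree* is an $(X,X)$-tree for $X_w=[0,a(w)]$, so its height function is $a$. The formula says that there is a dense set $O\subseteq\mathbb N^*$, closed under extension, with the following property. For every family of $a$-trees inside $O$ with pairwise incomparable roots, a single set $W$ satisfies (C1) for all trees of the family. Such a family is stored as its union.

Suppose that $a$ is bounded. Let $O$ consist of the nodes on whose cones $a$ is constant. The heights in any family are then bounded. Hence the union of the sets $W$ from the proof of Lemma 11 is still in $\mathrm{Bool}(F_\sigma)$.

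Suppose that $a$ is unbounded. Then every $O$ contains $a$-trees with pairwise incomparable roots and arbitrarily large constant heights. It suffices to show that if $\pi$ is bounded by $N$ and $W_\pi$ satisfies (C1) for a tree of constant height $n$, then $n\le N$.

For a pruning $S$, let $p(S)$ be the largest value of $\pi$ on the nodes of $\mathrm{pref}([S])$ that extend the root of $S$. Call $S$ *stable* if $p$ has the same value on all its cones. Every pruning has a stable cone. If $S$ is stable, then $p(S)$ is the largest value seen infinitely often on comeager many branches in $[S]$.

Choose stable prunings $S_n\supseteq\dots\supseteq S_0$, where $S_i$ has constant threshold $i$. Then $p(S_n)\ge\dots\ge p(S_0)$, and by (C1) consecutive terms have different parities. Hence $n\le N$. ∎

*Proof of Theorem 4.* Quantifiers over parity codes can be expressed in second-order arithmetic, which gives one reduction. For the other, we evaluate names along sequences of Cohen conditions.

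A *comb* is an infinite set of nonempty words in $\mathbb N^*$ with pairwise different first letters. A comb $U'$ *refines* $U$ if every element of $U'$ extends an element of $U$. A comb *fixes* a number name $a$ with value $n$ if almost all its elements force $a=n$. It *fixes* a set name $X$ with value $r\subseteq\mathbb N$ if, for every $n$, almost all its elements decide "$n\in X$" in agreement with $r$. We need three facts.

1. A name fixed by a comb is fixed with the same value by every refinement.
2. Every number and every subset of $\mathbb N$ is the value of a constant name, which all combs fix.
3. Every comb has a refinement that fixes a given bounded number name or set name.

The first two are immediate. To fix a bounded number name, extend each element of the comb so that it decides the name, and use the pigeonhole principle. To fix a set name, extend the $k$-th element so that it decides the first $k$ bits, and pass to a subsequence along which every bit converges.

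For a formula $\varphi$ whose free variables are interpreted by set names and bounded number names, write $U\models\varphi$ if, for every refinement of $U$ that fixes these names, $\varphi$ is true of their values. The three facts give the following equivalences.

- For atomic $\varphi$, we have $U\models\varphi$ if and only if every refinement of $U$ has a refinement all of whose elements force $\varphi$.
- $U\models\neg\varphi$ if and only if no refinement $U'$ of $U$ has $U'\models\varphi$.
- $U\models\varphi\wedge\psi$ if and only if $U\models\varphi$ and $U\models\psi$.
- $U\models\forall X\,\varphi$ if and only if $U\models\varphi$ for every set name $X$. The same holds for number variables and bounded number names.

By the proof of Proposition 17 and by Lemma 18, these clauses define $U\models\varphi$ in $\mathrm{Bool}(F_\sigma)$-MSO, effectively in $\varphi$. For a sentence, $U\models\varphi$ says that $\varphi$ is true.

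Both reductions can be made injective by padding. Myhill's isomorphism theorem completes the proof. ∎

In Borel MSO, every number name satisfies the formula of Lemma 18, because a countable union of Borel sets is Borel. Hence the Borel and $\mathrm{Bool}(F_\sigma)$ theories of $2^{\le\omega}$ differ. Over the real line they coincide [12], and the conjecture of [2] would have implied the same for $2^{\le\omega}$.

## 7 Generalizations

Lemma 12 uses only one property of Borel sets: the preimage of $W$ in the Polish space $Z$ has the Baire property. Corollary 13 therefore also holds when the quantifiers range over analytic sets. In ZF with dependent choice and the axiom of determinacy, it holds when they range over all sets. Both settings were proposed in [2, Section 6].

One question remains open here. For the class of all Borel sets, Theorem 2 bounds the theory from below by second-order arithmetic in the Cohen extension, and Borel codes bound it from above by true second-order arithmetic. The bounds have the same degree if every real is constructible, since the constructible reals are definable in the extension. We do not know whether ZFC proves the analogue of Theorem 4 for Borel sets. Our proof does not transfer, because the formula of Lemma 18 no longer defines boundedness there.
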